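\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\hh}{\mathsf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\gm}{g_{\mathrm{max}}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Short Variational Construction of the Mass Shell\\ of the Nelson Model without Cut-Offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bachmann, Deckert and Pizzo proved that, at weak coupling and for every total momentum $|P|\le\frac14$, the dressed ground states of the massless Nelson model converge when the ultraviolet and the infrared cut-off are both removed. They also proved that the limit is a ground state of the limiting dressed Hamiltonian. We give a short, self-contained proof. Its main point is that the regularity of the mass shell, on which the infrared limit depends, follows from the spectral gap alone, by an iteration on second differences of the ground state energy. The dressed ground states are then controlled by a single trial vector. No resolvent expansion, pull-through formula or compactness argument is needed, and the two cut-offs may be removed at unrelated rates.

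\medskip
\noindent\textbf{Keywords:} Nelson Model, Mass Shell, Infrared Catastrophe, Ultraviolet Renormalization, Min-Max Principle.
\end{abstract}

\tableofcontents

\section{Introduction and Definition of the Model}\label{sec:intro}

In the massless Nelson model a non-relativistic spinless particle is coupled linearly to a field of massless scalar bosons. The model is singular at both ends of the frequency range. Nelson \cite{Nel} cured the ultraviolet divergence by subtracting a constant and conjugating with a transformation due to Gross \cite{Gro}. The infrared problem is of another kind. The Hamiltonian at fixed total momentum $P$ exists, but it has no ground state in Fock space \cite{Fr73,DH}, because the particle carries infinitely many soft bosons.

Cannon \cite{Can} constructed the mass shell for massive bosons. Fr\"ohlich \cite{Fr73,Fr74} studied the massless case and described the soft boson cloud by a coherent state that depends on the velocity of the particle. Pizzo \cite{Piz} proved, at fixed ultraviolet cut-off, that the ground states converge in the infrared limit once this cloud is transformed away. Bachmann, Deckert and Pizzo \cite{BDP} then removed both cut-offs. They use iterated analytic perturbation theory in the ultraviolet and in the infrared. The core of their proof is a joint induction on the dressed vectors, the velocities and certain resolvent matrix elements, and a further induction links the two limits. The method was carried over to the semi-relativistic Pauli--Fierz model in \cite{KM}.

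A simpler, non-perturbative approach is due to Hasler, Hinrichs and Siebert \cite{HHS}. It rests on compactness in Fock space and works at any coupling. However, it keeps the ultraviolet cut-off, gives convergence along a subsequence, and requires the ground state energy to be twice differentiable at $P$. This is automatic for almost every $P$; to reach every small $P$, they invoke the analyticity theorem of Abdesselam and Hasler \cite{AH}. Recently Falconi, Hinrichs and Valent\'in Mart\'in \cite{FHV} constructed the model without cut-offs by a wave function renormalization and obtained a ground state in the fiber $P=0$.

\paragraph{We prove both main theorems of \cite{BDP} in three steps:}
(1) The min-max principle gives a spectral gap of at least $\sigma/8$ at infrared cut-off $\sigma$, for every ultraviolet cut-off including $\infty$. Removing infrared cut-off $\sigma$ changes the energy by at most $g^2\sigma$, where $g$ is the coupling constant.

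(2) These two facts force the mass shell to be regular. Suppose that a second difference of the energy in $P$ is at most $\sigma$. The gap implies that shrinking the momentum step by a factor $t$ shrinks this difference to $O(t^2\sigma)$. The infrared cut-off can then be lowered to $t^{3/2}\sigma$, and the argument repeats. Neither the dressing nor any comparison of ground state vectors enters here.

(3) With this regularity known in advance, the old ground state tensored with a coherent state is a good approximation to the next one. The errors are summable, uniformly in the ultraviolet cut-off.

\medskip
Step (2), that is, Lemma \ref{lem:flat} and Theorem \ref{thm:reg}, is to our knowledge new, and it replaces the main induction of \cite{Piz,BDP}. Its pattern is borrowed from the improvement of flatness in elliptic regularity theory \cite{Caf}. The other ingredients have clear precedents. The slicing of frequencies, the dressing, and the use of a velocity operator centered in the ground state come from \cite{Fr73,Piz}. Variational gap inductions appear in \cite{Piz,FGS}. The concavity of the energy minus $P^2/2$ is classical, and its relevance to the infrared problem is central in \cite{HHS}. The ultraviolet limit is treated by Nelson's form method \cite{Nel}; see also \cite{GW}. Step (3) is a residual estimate of Temple--Kato type. No result of \cite{BDP} is used. We do not recover the explicit expansion formulae that their method also provides.

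\paragraph{Definition of the model.}
Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and annihilation and creation operators $b(k),b^*(k)$. All test functions are real. We set
\[
b(f):=\int f(k)b(k)\,dk,\qquad \Phi(f):=b(f)+b^*(f),\qquad W(f):=e^{b(f)-b^*(f)},
\]
so that $W(f)b(k)W(f)^*=b(k)+f(k)$ and $W(f)W(f')=W(f+f')$. The field energy and momentum are $H^f:=\int|k|\,b^*(k)b(k)\,dk$ and $P^f:=\int k\,b^*(k)b(k)\,dk$. The symbol $[a,a')$ denotes the shell $\{a\le|k|<a'\}$.

Fix $1<\kappa<2$. For $0<\tau\le\kappa\le\Lambda<\infty$ and $g\in\R$ the Hamiltonian at total momentum $P\in\R^3$ is
\[
H_{\Lambda,\tau}(P):=H_0(P)+\Phi(v\one_{[\tau,\Lambda)}),\qquad H_0(P):=\tfrac12(P-P^f)^2+H^f,\qquad v(k):=\frac{g}{(2\pi)^{3/2}\sqrt{2|k|}}.
\]
It is self-adjoint on $D(H_0)$. This domain and the form domain $\cQ:=D(H_0^{1/2})$ do not depend on $P$.

\paragraph{The Gross transformation.}
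With $\varepsilon(k):=|k|+k^2/2$, let
\[
\vartheta_\Lambda:=-\frac{v}{\varepsilon}\one_{[\kappa,\Lambda)},\qquad \Sigma_\Lambda:=-\int_{[\kappa,\Lambda)}\frac{v^2}{\varepsilon}\,dk,\qquad H'_{\Lambda,\tau}(P):=W(\vartheta_\Lambda)H_{\Lambda,\tau}(P)W(\vartheta_\Lambda)^*-\Sigma_\Lambda .
\]
For $Q\in\R^3$, a vector-valued function $F$ and a scalar function $w$, put
\begin{equation}\label{eq:h}
\begin{split}
\hh(Q,F,w):={}&H_0(Q)-(Q-P^f)\cdot b(F)-b^*(F)\cdot(Q-P^f)\\
&+b^*(F)\cdot b(F)+\tfrac12\big[b(F)^2+b^*(F)^2\big]+\Phi(w).
\end{split}
\end{equation}
Let $v_\tau:=v\one_{[\tau,\kappa)}$. For bounded $f$ supported in $[\tau,\kappa)$, normal ordering (Appendix \ref{app:B}) gives
\begin{equation}\label{eq:dressed}
W(f)H'_{\Lambda,\tau}(P)W(f)^*=\hh\Big(P-\int kf^2,\ k(\vartheta_\Lambda+f),\ v_\tau+\varepsilon f\Big)+\int(\varepsilon f^2+2v_\tau f).
\end{equation}
In particular $H'_{\Lambda,\tau}(P)=\hh(P,k\vartheta_\Lambda,v_\tau)$. By Lemma \ref{lem:form} below, this last expression defines a self-adjoint operator for $\Lambda=\infty$ as well.

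\section{Main Results}\label{sec:main}

\paragraph{Cut-offs and scaling.}
For $\kappa\le\Lambda\le\infty$ let $\cF_{\Lambda,\tau}\subset\cF$ be the Fock space over $L^2([\tau,\Lambda))$, and define
\[
E_{\Lambda,\tau}(P):=\inf\spec\big(H'_{\Lambda,\tau}(P)\upharpoonright\cF_{\Lambda,\tau}\big).
\]
This energy is called $E'_P$ in \cite{BDP}. We shall see in Theorem \ref{thm:gap} that it is a simple isolated eigenvalue for small $|g|$ and $|P|$. We write $\psi_{\Lambda,\tau}$ for a normalized eigenvector, $\Pi_{\Lambda,\tau}$ for the orthogonal projection onto it, and $u_{\Lambda,\tau}:=\nabla E_{\Lambda,\tau}(P)$ for the velocity.

Given $\beta>1$ and $0<\gamma\le\frac12$, let $\Lambda_n:=\kappa\beta^n$ and $\tau_m:=\kappa\gamma^m$. The symbol $|^n_m$ stands for the pair of cut-offs $(\Lambda_n,\tau_m)$. For example, $E|^n_m=E_{\Lambda_n,\tau_m}(P)$.

\paragraph{The mass shell without ultraviolet cut-off.}
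Following \cite{BDP}, we fix phases and norms by successive projections:
\[
\Psi'|^n_0:=\Pi|^n_0\cdots\Pi|^1_0\,\Omega,\qquad \Psi|^n_0:=W(\vartheta_{\Lambda_n})^*\,\Psi'|^n_0 .
\]

\begin{theorem}\label{thm:uv}
There is $\gm>0$ such that the following holds for $|P|\le\frac14$, $\beta>1$ and $|g|\le\gm$.
\begin{enumerate}[(i)]
\item As $n\to\infty$, $H|^n_0-\Sigma_{\Lambda_n}$ converges in the norm resolvent sense to a self-adjoint operator $H|^\infty_0$ on $\cF$.
\item $\Psi|^n_0$ converges to a non-zero vector $\Psi|^\infty_0$.
\item The ground state energies $E|^n_0$ of $H|^n_0-\Sigma_{\Lambda_n}$ converge to $E|^\infty_0$.
\item $E|^\infty_0$ is the ground state energy of $H|^\infty_0$. It is a simple eigenvalue with eigenvector $\Psi|^\infty_0$, and the spectral gap of $H|^\infty_0$ on $\cF_{\infty,\kappa}$ is at least $\kappa/8$.
\end{enumerate}
\end{theorem}

\paragraph{The mass shell without cut-offs.}
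For $|u|\le\frac12$ the infrared dressing is defined by
\[
\alpha_\tau(u,k):=-\frac{v_\tau(k)}{|k|-u\cdot k},\qquad W_m(u):=W\big(\alpha_{\tau_m}(u,\cdot)\big).
\]
The dressed Hamiltonians and vectors of \cite{BDP} are
\begin{gather}
H^W|^n_m:=W_m(u|^n_m)\;H'|^n_m\;W_m(u|^n_m)^*,\nonumber\\
\phi|^n_0:=\frac{\Psi'|^n_0}{\|\Psi'|^n_0\|},\qquad
\phi|^n_m:=W_m(u|^n_m)\;\Pi|^n_m\;W_m(u|^n_{m-1})^*\,\phi|^n_{m-1}.\label{eq:phi}
\end{gather}
In \cite{BDP} the ground state projections are written as contour integrals, and the recursion is split into two half-steps.

\begin{theorem}\label{thm:ir}
There is $\gm>0$ such that the following holds for $|P|\le\frac14$, $\beta>1$, $0<\gamma\le\frac12$ and $|g|\le\gm\gamma$. Here $n,m\to\infty$ means $\min(n,m)\to\infty$.
\begin{enumerate}[(i)]
\item The limit $\phi|^\infty_\infty:=\lim_{n,m\to\infty}\phi|^n_m$ exists in $\cF$, and its norm is at least $\frac12$.
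\item As $n,m\to\infty$, $H^W|^n_m$ converges in the norm resolvent sense to a self-adjoint operator $H^W|^\infty_\infty$. The limit $E|^\infty_\infty:=\lim_{m\to\infty}E|^\infty_m$ exists and is the ground state energy of this operator, with eigenvector $\phi|^\infty_\infty$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of \cite{BDP}. There the limit is taken along $n=\alpha'm$ with $\alpha'$ large, and $g$ is small and satisfies $|g|\le\gamma^2$. That range is covered, since $|g|\le\min(\gm^2,\gamma^2)$ implies $|g|\le\gm\gamma$.

\paragraph{Notation.}
\begin{enumerate}
\item $C$ denotes constants that are independent of $g,P,\beta,\gamma$ and of all cut-offs. We always assume $|g|\le\gm$, and we decrease $\gm$ finitely many times.
\item Inequalities between operators are meant as quadratic forms on $\cQ$.
\item $H^f_S$ and $P^f_S$ are the energy and momentum of the bosons in $S\subset\R^3$. These operators commute, and $|P^f_S|\le H^f_S$.
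\item A vector $\varphi$ in a smaller Fock space is identified with $\varphi\otimes\Omega$ in a larger one. We omit $P$ and $\Lambda$ when they are fixed.
\end{enumerate}

\section{Tools}\label{sec:tools}

For $f$ supported in $S$ one has the standard bounds
\begin{equation}\label{eq:std}
\|b(f)\varphi\|\le\big\||k|^{-1/2}f\big\|\,\big\|(H^f_S)^{1/2}\varphi\big\|,\qquad \|b^*(f)\varphi\|\le\|b(f)\varphi\|+\|f\|\|\varphi\|.
\end{equation}
Since $|e^{ix}-1|\le|x|$, the second one gives
\begin{equation}\label{eq:weyl}
\|(W(f)-W(f'))\varphi\|\le2\|b(f-f')\varphi\|+\|f-f'\|\|\varphi\|.
\end{equation}
If $M$ is strictly positive and $\pm A\le M$, then $\|M^{-1/2}AM^{-1/2}\|\le1$, that is,
\begin{equation}\label{eq:cs}
|\la\varphi,A\varphi'\ra|\le\|M^{1/2}\varphi\|\,\|M^{1/2}\varphi'\|.
\end{equation}

The first lemma is a version of Nelson's form bound. Let $\|f\|_*:=\|(|k|^{-1/2}+|k|^{-1/5})f\|$.

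\begin{lemma}\label{lem:form}
There is $\epsilon_0>0$ such that the following holds for all triples $(Q,F,w)$ with $\|F\|_*+\|w\|_*\le\epsilon_0$.
\begin{enumerate}[(i)]
\item $\pm\big(\hh(Q,F,w)-H_0(Q)\big)\le C(\|F\|_*+\|w\|_*)(H_0(Q)+1)$, and $\hh(Q,F,w)$ defines a self-adjoint operator with form domain $\cQ$.
\item If $|Q|,|Q'|\le1$ and $\delta:=|Q-Q'|+\|F-F'\|_*+\|w-w'\|_*$, then
\[
\pm\big(\hh(Q,F,w)-\hh(Q',F',w')\big)\le C\delta\,(H_0(Q)+1).
\]
\item As $\delta\to0$, $\hh(Q',F',w')\to\hh(Q,F,w)$ in the norm resolvent sense, and the infima of the spectra converge.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

We have $\|v_\tau\|_*\le C|g|$ and $\|k\vartheta_\infty\one_{[\Lambda,\infty)}\|_*\le C|g|\Lambda^{-1/5}$. Hence, for $\kappa\le\Lambda\le\Lambda'\le\infty$,
\begin{align}
\pm\big(H'_{\Lambda,\tau}(P)-H_0(P)\big)&\le C|g|\,(H_0(P)+1)&&(P\in\R^3),\label{eq:small}\\
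\pm\big(H'_{\Lambda,\tau}(P)-H'_{\Lambda',\tau}(P)\big)&\le C|g|\Lambda^{-1/5}(H_0(P)+1)&&(|P|\le1).\label{eq:uvdiff}
\end{align}
Inequality \eqref{eq:small} and the trial vector $\Omega$ give
\begin{equation}\label{eq:Ebounds}
-C|g|\le E_{\Lambda,\tau}(P)\le P^2/2\qquad(P\in\R^3).
\end{equation}

Two identities can be read off from \eqref{eq:h}. First, with the velocity operator $V:=P-P^f-\Phi(k\vartheta_\Lambda)$, understood as a form,
\begin{equation}\label{eq:shift}
H'_{\Lambda,\tau}(P+q)=H'_{\Lambda,\tau}(P)+q\cdot V+q^2/2 .
\end{equation}
Second, if $S$ is disjoint from $[\tau,\Lambda)$, then on $\cF_{\Lambda,\tau}\otimes\cF(L^2(S))$
\begin{equation}\label{eq:split}
H'_{\Lambda,\tau}(P)=H'_{\Lambda,\tau}(P-P^f_S)+H^f_S .
\end{equation}
This means that in the presence of bosons $k_1,\dots,k_j\in S$ the operator acts on the first factor as $H'_{\Lambda,\tau}(P-\sum k_i)+\sum|k_i|$.

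\begin{lemma}\label{lem:lip}
For $|P|\le\frac13$ and all $k\in\R^3$,
\begin{equation}\label{eq:lip}
E_{\Lambda,\tau}(P+k)\ge E_{\Lambda,\tau}(P)-|k|/2 .
\end{equation}
Moreover, $H'_{\Lambda,\tau}(P)$ has the same ground state energy and the same ground states on $\cF$ as on $\cF_{\Lambda,\tau}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ebounds}, $E(P+k)-E(P)\ge-\frac1{18}-C|g|$. This proves \eqref{eq:lip} for $|k|\ge\frac13$. By \eqref{eq:shift}, the function $k\mapsto E(P+k)-E(P)-k^2/2$ is an infimum of affine functions, so it is concave. It vanishes at $0$, and it is at least $-\frac19-C|g|$ for $|k|=\frac13$. It is therefore at least $-(\frac13+3C|g|)|k|$ for $|k|\le\frac13$, which completes the proof of \eqref{eq:lip}.

Let $S$ be the complement of $[\tau,\Lambda)$. Then \eqref{eq:split} and \eqref{eq:lip} give $H'(P)\ge E(P)+\frac12H^f_S$ on $\cF$. The last claim follows because $\ker H^f_S=\cF_{\Lambda,\tau}$.
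\end{proof}

\section{Ground States of the Gross Transformed Hamiltonians $H'_{\Lambda,\kappa}$}\label{sec:uv}

This section proves Theorem \ref{thm:uv}.

\begin{definition}
Property $(G_\tau)$ is the following statement. For all $\kappa\le\Lambda\le\infty$ and $|P|\le\frac13$, $E_{\Lambda,\tau}(P)$ is a simple eigenvalue of $H'_{\Lambda,\tau}(P)\upharpoonright\cF_{\Lambda,\tau}$, and the rest of the spectrum lies in $[E_{\Lambda,\tau}(P)+\tau/8,\infty)$.
\end{definition}

By the min-max principle, $(G_\tau)$ follows once $H'\ge E+\tau/8$ holds on the orthogonal complement of some vector in $\cF_{\Lambda,\tau}$.

\begin{lemma}\label{lem:base}
$(G_\kappa)$ holds.
\end{lemma}

\begin{proof}
On $\cF_{\Lambda,\kappa}\cap\Omega^\perp$ we have $H_0(P)\ge P^2/2+(1-|P|)H^f\ge P^2/2+\frac23\kappa$. By \eqref{eq:small} and \eqref{eq:Ebounds}, $H'\ge E+\frac23\kappa-C|g|\ge E+\kappa/8$ on this subspace.
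\end{proof}

\begin{lemma}\label{lem:uvproj}
Assume $(G_\tau)$. For $|P|\le\frac13$ and $\kappa\le\Lambda\le\Lambda'\le\infty$,
\[
|E_{\Lambda,\tau}-E_{\Lambda',\tau}|\le C|g|\Lambda^{-1/5},\qquad \|\Pi_{\Lambda,\tau}-\Pi_{\Lambda',\tau}\|^2\le C|g|\tau^{-1}\Lambda^{-1/5}.
\]
\end{lemma}

\begin{proof}
Both ground states satisfy $\la\psi,H_0\psi\ra\le C$ by \eqref{eq:small}. Testing each Hamiltonian with the ground state of the other and using \eqref{eq:uvdiff} gives the first bound. Since $\psi_{\Lambda,\tau}\in\cF_{\Lambda',\tau}$, it also gives
\[
\tfrac\tau8\|(1-\Pi_{\Lambda',\tau})\psi_{\Lambda,\tau}\|^2\le\la\psi_{\Lambda,\tau},(H'_{\Lambda',\tau}-E_{\Lambda',\tau})\psi_{\Lambda,\tau}\ra\le C|g|\Lambda^{-1/5}.
\]
As the projections have rank one, the norm on the left equals $\|\Pi_{\Lambda,\tau}-\Pi_{\Lambda',\tau}\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uv}]
Write $U_\Lambda:=W(\vartheta_\Lambda)$ and $R_\Lambda:=(H'_{\Lambda,\kappa}+1)^{-1}$. Note that $\vartheta_\Lambda\to\vartheta_\infty$ in $L^2$, and define $H|^\infty_0:=U_\infty^*H'_{\infty,\kappa}U_\infty$.
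\begin{enumerate}[(i)]
\item We have
\[
\|U_\Lambda^*R_\Lambda U_\Lambda-U_\infty^*R_\infty U_\infty\|\le\|R_\Lambda-R_\infty\|+2\|(U_\Lambda^*-U_\infty^*)R_\infty\|.
\]
The first term tends to zero by Lemma \ref{lem:form}. The second does so by \eqref{eq:std} and \eqref{eq:weyl}, since $(H^f)^{1/2}R_\infty$ is bounded.
\item Let $\epsilon_n:=\|\Pi|^n_0-\Pi|^{n-1}_0\|$, where $\Pi|^0_0$ projects onto $\Psi'|^0_0=\Omega$. By Lemmas \ref{lem:base} and \ref{lem:uvproj}, $\epsilon_n^2\le\frac12$ and $\sum_n\epsilon_n<\infty$. Moreover,
\[
\|\Psi'|^n_0-\Psi'|^{n-1}_0\|\le\epsilon_n\|\Psi'|^{n-1}_0\|\le\epsilon_n,\qquad \|\Psi'|^n_0\|^2\ge(1-\epsilon_n^2)\|\Psi'|^{n-1}_0\|^2,
\]
the latter by Pythagoras' theorem. So $\Psi'|^n_0$ converges to a non-zero vector $\Psi'|^\infty_0$ in the range of $\Pi_{\infty,\kappa}$. Hence $\Psi|^n_0\to U_\infty^*\Psi'|^\infty_0$.
\item This is part of Lemma \ref{lem:uvproj}.
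\item Apply Lemmas \ref{lem:lip} and \ref{lem:base} with $\Lambda=\infty$, and note that $U_\infty$ maps $\cF_{\infty,\kappa}$ onto itself.\qedhere
\end{enumerate}
\end{proof}

\section{Ground States of the Gross Transformed Hamiltonians $H'_{\Lambda,\tau}$ for $\tau<\kappa$}\label{sec:gap}

Throughout this section $\Lambda\le\infty$ is fixed. We write $K_\tau:=H'_\tau(P)-E_\tau(P)$, acting on $\cF_{\Lambda,\tau}$.

\paragraph{The spectral gap.}
One inequality controls the effect of lowering the infrared cut-off.

\begin{lemma}\label{lem:step}
Let $|P|\le\frac13$, $0<\tau\le\sigma\le\kappa$ and $S:=[\tau,\sigma)$. On $\cF_{\Lambda,\tau}=\cF_{\Lambda,\sigma}\otimes\cF(L^2(S))$,
\begin{equation}\label{eq:step}
H'_\tau(P)\ge E_\sigma(P)-g^2(\sigma-\tau)+K_\sigma\otimes|\Omega\ra\la\Omega|+\tfrac14H^f_S .
\end{equation}
In particular,
\begin{equation}\label{eq:Eshift}
0\le E_\sigma(P)-E_\tau(P)\le g^2\sigma .
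\end{equation}
\end{lemma}

\begin{proof}
Since $\int_Sv^2/|k|=g^2(\sigma-\tau)/4\pi^2$, the bound \eqref{eq:std} gives
\begin{equation}\label{eq:field}
\pm\Phi(v\one_S)\le\tfrac14H^f_S+g^2(\sigma-\tau).
\end{equation}
By \eqref{eq:split}, $H'_\tau(P)=H'_\sigma(P-P^f_S)+H^f_S+\Phi(v\one_S)$. The first term equals $E_\sigma(P)+K_\sigma$ when $S$ contains no bosons. Otherwise it is at least $E_\sigma(P)-\frac12H^f_S$, by \eqref{eq:lip}. This proves \eqref{eq:step}. Trial vectors $\varphi\otimes\Omega$ show that $E_\tau\le E_\sigma$.
\end{proof}

\begin{theorem}\label{thm:gap}
$(G_\tau)$ holds for all $0<\tau\le\kappa$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:base} it suffices to show that $(G_\sigma)$ implies $(G_\tau)$ for $\sigma/2\le\tau\le\sigma$. On the orthogonal complement of $\psi_\sigma\otimes\Omega$, the sum of the last two terms in \eqref{eq:step} is at least $\min(\sigma/8,\tau/4)=\sigma/8$. There we get $H'_\tau\ge E_\sigma+\sigma/8-g^2(\sigma-\tau)\ge E_\tau+\tau/8$, provided that $g^2\le\frac18$.
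\end{proof}

\paragraph{Regularity of the mass shell.}
From now on $|P|\le\frac14$. As $E_\tau$ is a simple isolated eigenvalue, it is differentiable in $P$, and the Hellmann--Feynman formula $u_\tau=\la\psi_\tau,V\psi_\tau\ra$ holds \cite[Chapter VII]{Kato}. By \eqref{eq:lip}, $|u_\tau|\le\frac12$. Put $\Gamma_\tau:=V-u_\tau$. By \eqref{eq:shift},
\begin{equation}\label{eq:d}
d_\tau(q):=E_\tau(P)+u_\tau\cdot q+q^2/2-E_\tau(P+q)=-\inf\spec(K_\tau+q\cdot\Gamma_\tau)\ge0,
\end{equation}
where the sign follows by testing with $\psi_\tau$. We study the second difference
\[
D_\tau(q):=d_\tau(q)+d_\tau(-q)=2E_\tau(P)+q^2-E_\tau(P+q)-E_\tau(P-q).
\]
It has two properties, which follow from \eqref{eq:d} and \eqref{eq:Eshift} respectively:
\begin{gather}
\pm q\cdot\Gamma_\tau\le K_\tau+D_\tau(q),\label{eq:D1}\\
D_\tau(q)\le D_\sigma(q)+2g^2\sigma\qquad\text{for }\tau\le\sigma\text{ and }|q|\le\tfrac1{12}.\label{eq:D2}
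\end{gather}

The next lemma is the key to the proof. Convexity alone would give a factor $t$ in it; the gap improves this to $t^2$.

\begin{lemma}\label{lem:flat}
If $D_\sigma(q)\le\sigma$, then $D_\sigma(tq)\le36t^2\sigma$ for $0\le t\le\frac1{18}$.
\end{lemma}

\begin{proof}
Write a unit vector in the form domain as $\varphi=a\psi_\sigma+\chi$ with $\chi\perp\psi_\sigma$. Let $x:=\la\varphi,K_\sigma\varphi\ra=\la\chi,K_\sigma\chi\ra$ and $M:=K_\sigma+\sigma$. Then $\la\psi_\sigma,M\psi_\sigma\ra=\sigma$, and $\la\chi,M\chi\ra\le9x$ by $(G_\sigma)$. We have $\pm q\cdot\Gamma_\sigma\le M$ by \eqref{eq:D1}, and $\la\psi_\sigma,\Gamma_\sigma\psi_\sigma\ra=0$. So \eqref{eq:cs} gives
\[
|\la\varphi,q\cdot\Gamma_\sigma\varphi\ra|\le6\sqrt{\sigma x}+9x .
\]
Consequently
\[
\la\varphi,(K_\sigma\pm tq\cdot\Gamma_\sigma)\varphi\ra\ge x/2-6t\sqrt{\sigma x}\ge-18t^2\sigma .
\]
By \eqref{eq:d} this says that $d_\sigma(\pm tq)\le18t^2\sigma$.
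\end{proof}

\begin{theorem}\label{thm:reg}
For $0<\tau\le\sigma\le\kappa$:
\begin{enumerate}[(i)]
\item $|u_\tau-u_\sigma|\le C\sigma^{1/3}$.
\item $\pm(V-u_\sigma)_i\le C\sigma^{-2/3}(K_\tau+\sigma)$ on $\cF_{\Lambda,\tau}$, for $i=1,2,3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t:=10^{-4}$, and take $\gm\le t$, so that $36t^2+2g^2\le t^{3/2}$. Put $s_j:=\kappa t^{3j/2}$. We claim that
\[
D_{s_j}(q)\le s_j\qquad\text{for }|q|\le t^j/12 .
\]
For $j=0$, \eqref{eq:Ebounds} gives $D_\kappa(q)\le P^2+q^2+C|g|\le\kappa$. If the claim holds for $j$ and $|q|\le t^j/12$, then \eqref{eq:D2} and Lemma \ref{lem:flat} give
\[
D_{s_{j+1}}(tq)\le D_{s_j}(tq)+2g^2s_j\le(36t^2+2g^2)s_j\le s_{j+1}.
\]
This proves the claim.

Now choose $j$ with $s_{j+1}<\sigma\le s_j$, and let $|q|=\frac1{12}(\sigma/\kappa)^{2/3}$. Then $|q|\le t^j/12$, and \eqref{eq:D2} yields $D_\tau(q)\le2s_j\le C\sigma$. By \eqref{eq:d} and \eqref{eq:Eshift},
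\[
(u_\tau-u_\sigma)\cdot q\le d_\tau(q)-d_\sigma(q)+g^2\sigma\le D_\tau(q)+g^2\sigma\le C\sigma .
\]
The direction of $q$ is arbitrary, so (i) follows. Statement (ii) follows from (i) and \eqref{eq:D1}, with $q$ along the $i$-th axis.
\end{proof}

\section{Ground States of the Dressed Hamiltonians $H^W|^n_m$ for Finite $n$}\label{sec:dressed}

We now show that $(\phi|^n_m)_m$ is a Cauchy sequence, uniformly in $n$.

\begin{remark}
In this section $\Lambda=\Lambda_n$ is finite, so that $H'_\tau$ and $V$ are operators defined on $D(H_0)$. We assume $|P|\le\frac14$ and $|g|\le\gm\gamma$.
\end{remark}

\paragraph{Preliminaries.}
Fix $m\ge1$. Let $\sigma:=\tau_{m-1}$, $\tau:=\tau_m=\gamma\sigma$, $S:=[\tau,\sigma)$ and $u:=u_\sigma$. Our trial vector for $\psi_\tau$ is the unit vector
\[
\xi:=\psi_\sigma\otimes\eta,\qquad \eta:=W(\alpha)^*\Omega,\qquad \alpha:=\alpha_\tau(u,\cdot)\one_S .
\]
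The coherent state $\eta$ satisfies $b(k)\eta=\alpha(k)\eta$. Since $\int|k|\alpha^2\le g^2\sigma$,
\[
\la\eta,e^{H^f_S/\sigma}\eta\ra=\exp\int(e^{|k|/\sigma}-1)\alpha^2\,dk\le e^{2g^2}.
\]
Expanding the exponential on the left, we obtain
\begin{equation}\label{eq:moments}
\la\eta,(H^f_S)^j\eta\ra\le Cg^2\sigma^j\qquad(1\le j\le4).
\end{equation}

\begin{lemma}\label{lem:trial}
$\|(1-\Pi_\tau)\xi\|\le C|g|\gamma^{-1}\sigma^{1/3}$.
\end{lemma}

\begin{proof}
Let $p:=P^f_S$ and $L:=H^f_S-u\cdot p+\Phi(v\one_S)$. Completing the square gives
\[
L=\int_S(|k|-u\cdot k)\,\big(b^*(k)-\alpha(k)\big)\big(b(k)-\alpha(k)\big)\,dk-G,\qquad G:=\int_S\frac{v^2\,dk}{|k|-u\cdot k}.
\]
Thus $L\eta=-G\eta$, and $0\le G\le g^2\sigma$. By \eqref{eq:Eshift}, the number $e:=E_\sigma-G$ satisfies $|e-E_\tau|\le g^2\sigma\le\tau/16$.

The velocity operator of the first tensor factor is $V+p$. So \eqref{eq:shift} and \eqref{eq:split} give
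\begin{equation}\label{eq:decomp}
H'_\tau=H'_\sigma\otimes1-p\cdot(V+p-u)+\tfrac12p^2+L ,
\end{equation}
and therefore
\begin{equation}\label{eq:residual}
(H'_\tau-e)\xi=-(V-u)\cdot p\,\xi-\tfrac12p^2\xi .
\end{equation}

Let $\|\varphi\|_+^2:=\la\varphi,(K_\tau+\sigma)\varphi\ra$. The second term of \eqref{eq:decomp} has zero expectation in $p_i\xi=\psi_\sigma\otimes p_i\eta$, by the Hellmann--Feynman formula for $\psi_\sigma$. Also $L\le2H^f_S+g^2\sigma$ by \eqref{eq:field}. With \eqref{eq:Eshift}, $|p|\le H^f_S$ and \eqref{eq:moments} we find
\[
\|p_i\xi\|_+^2\le\big\la p_i\eta,\big(2\sigma+2H^f_S+(H^f_S)^2\big)p_i\eta\big\ra\le Cg^2\sigma^3,\qquad \|p^2\xi\|\le C|g|\sigma^2 .
\]
Now take $\varphi:=(1-\Pi_\tau)\xi$, and note that $\|\varphi\|\le\sigma^{-1/2}\|\varphi\|_+$. By \eqref{eq:residual}, Theorem \ref{thm:reg}(ii) and \eqref{eq:cs},
\[
|\la\varphi,(H'_\tau-e)\xi\ra|\le C|g|\big(\sigma^{-2/3}\sigma^{3/2}+\sigma^{-1/2}\sigma^2\big)\|\varphi\|_+\le C|g|\sigma^{5/6}\|\varphi\|_+ .
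\]
On the other hand, $K_\tau\ge\tau/8=\gamma\sigma/8$ on $\psi_\tau^\perp$, so that
\[
\la\varphi,(H'_\tau-e)\xi\ra=\la\varphi,(K_\tau+E_\tau-e)\varphi\ra\ge\tfrac12\la\varphi,K_\tau\varphi\ra\ge\tfrac\gamma{18}\|\varphi\|_+^2 .
\]
Hence $\|\varphi\|\le\sigma^{-1/2}\|\varphi\|_+\le C|g|\gamma^{-1}\sigma^{1/3}$.
\end{proof}

It remains to update the velocity in the dressing.

\begin{lemma}\label{lem:update}
$\|(W_m(u_\tau)-W_m(u_\sigma))\psi_\tau\|\le C|g|\gamma^{-1}m\,\sigma^{1/3}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:reg}(i), the function $f:=\alpha_\tau(u_\tau,\cdot)-\alpha_\tau(u_\sigma,\cdot)$ satisfies $|f(k)|\le A|k|^{-3/2}$ with $A:=C|g|\sigma^{1/3}$. Its support $[\tau,\kappa)$ is covered by at most $1+\log_2(\kappa/\tau)\le Cm/\gamma$ dyadic shells $[s/2,s)$ with $\tau<s\le\kappa$.

Let $f_s$ be the part of $f$ in one such shell. Then $\|f_s\|\le CA$ and $\||k|^{-1/2}f_s\|\le CAs^{-1/2}$. Taking the expectation of \eqref{eq:step} in $\psi_\tau$, with $s$ in place of $\sigma$, gives $\la\psi_\tau,H^f_{[\tau,s)}\psi_\tau\ra\le4g^2s$. So $\|b(f_s)\psi_\tau\|\le CA$ by \eqref{eq:std}. Sum over the shells and apply \eqref{eq:weyl}.
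\end{proof}

\begin{theorem}\label{thm:cauchy}
For all $n,m\ge1$,
\[
\|\phi|^n_m-\phi|^n_{m-1}\|\le C|g|\gamma^{-1}m\,\tau_{m-1}^{1/3}\qquad\text{and}\qquad\|\phi|^n_m\|\ge\tfrac12 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:phi}, $\phi|^n_{m-1}=c\,W_{m-1}(u_\sigma)\psi_\sigma$ with $|c|\le1$. Since $W_m(u_\sigma)=W_{m-1}(u_\sigma)W(\alpha)$, this vector equals $c\,W_m(u_\sigma)\xi$. Hence $\phi|^n_m=c\,W_m(u_\tau)\Pi_\tau\xi$, and
\[
\phi|^n_m-\phi|^n_{m-1}=c\,\big(W_m(u_\tau)-W_m(u_\sigma)\big)\Pi_\tau\xi-c\,W_m(u_\sigma)(1-\Pi_\tau)\xi .
\]
Lemmas \ref{lem:trial} and \ref{lem:update} give the first bound. As $\gamma\le\frac12$, its sum over $m$ is at most $C\gm\le\frac12$. The second bound follows because $\|\phi|^n_0\|=1$.
\end{proof}

\section{The Ground State of the Dressed Hamiltonian $H^W|^\infty_\infty$}\label{sec:both}

Our infrared estimates are uniform in $n$, so no rate of convergence is needed in the ultraviolet.

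\begin{lemma}\label{lem:fixedm}
For fixed $m$, the sequences $E|^n_m$, $u|^n_m$ and $\phi|^n_m$ converge as $n\to\infty$. The first two limits are $E|^\infty_m$ and $u|^\infty_m$.
\end{lemma}

\begin{proof}
The energies and the projections $\Pi|^n_m$ converge by Theorem \ref{thm:gap} and Lemma \ref{lem:uvproj}. Let $u^*$ be a limit point of the bounded sequence $(u|^n_m)_n$. Passing to the limit in $d_{\tau_m}(q)\ge0$, for $|q|\le\frac1{12}$, gives
\[
u^*\cdot q\ge E_{\infty,\tau_m}(P+q)-E_{\infty,\tau_m}(P)-q^2/2=u|^\infty_m\cdot q+o(|q|).
\]
Hence $u^*=u|^\infty_m$. The vectors $\phi|^n_0$ converge by the proof of Theorem \ref{thm:uv}(ii). Since $W_m(u)$ is strongly continuous in $u$, the convergence of $\phi|^n_m$ follows from \eqref{eq:phi} by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ir}]\mbox{}
\begin{enumerate}[(i)]
\item By \eqref{eq:Eshift}, Theorem \ref{thm:reg}(i) and Theorem \ref{thm:cauchy}, the sequences $E|^n_m$, $u|^n_m$ and $\phi|^n_m$ are Cauchy in $m$, uniformly in $n$. By Lemma \ref{lem:fixedm} they converge in $n$ for each $m$. So each has a limit as $n,m\to\infty$, which equals the iterated limit $\lim_m\lim_n$. We call these limits $E|^\infty_\infty$, $u|^\infty_\infty$ and $\phi|^\infty_\infty$. Theorem \ref{thm:cauchy} gives $\|\phi|^\infty_\infty\|\ge\frac12$.

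\item The operator $H^W|^n_m$ is given by \eqref{eq:dressed} with $f=\alpha_{\tau_m}(u|^n_m,\cdot)$. As $n,m\to\infty$, $f$ converges pointwise to $\alpha_0(u|^\infty_\infty,\cdot)$, and $|f|\le C|g||k|^{-3/2}\one_{[0,\kappa)}$. By dominated convergence, the two integrals in \eqref{eq:dressed} converge. For the same reason $k(\vartheta_{\Lambda_n}+f)$ and $v_{\tau_m}+\varepsilon f$ converge in the norm $\|\cdot\|_*$. All four quantities are bounded by $C|g|$.

Lemma \ref{lem:form}(iii) now shows that $H^W|^n_m$ converges in the norm resolvent sense. The limit $H^W|^\infty_\infty$ is the right-hand side of \eqref{eq:dressed} with $\Lambda=\infty$, $\tau=0$ and $f=\alpha_0(u|^\infty_\infty,\cdot)$. By the same lemma and Lemma \ref{lem:lip},
\[
\inf\spec H^W|^\infty_\infty=\lim_{n,m\to\infty}E|^n_m=E|^\infty_\infty .
\]
Finally, we pass to the limit in $(H^W|^n_m+i)^{-1}\phi|^n_m=(E|^n_m+i)^{-1}\phi|^n_m$. This shows that $\phi|^\infty_\infty$ is an eigenvector of $H^W|^\infty_\infty$ with eigenvalue $E|^\infty_\infty$.\qedhere
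\end{enumerate}
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:form}}\label{app:A}

Let $\|\varphi\|_1^2:=\la\varphi,(H_0(Q)+1)\varphi\ra$. We have $\|(Q-P^f)\varphi\|\le\sqrt2\|\varphi\|_1$, and $\|b(f)\varphi\|\le\|f\|_*\|\varphi\|_1$ by \eqref{eq:std}. These two bounds control every interaction term in \eqref{eq:h} except $b(F)^2$ and its adjoint. For those we show that
\begin{equation}\label{eq:pair}
|\la\varphi,b(f)b(f')\varphi\ra|\le C\|f\|_*\|f'\|_*\|\varphi\|_1^2 .
\end{equation}
Let $f_0:=f\one_{[0,1)}$ and $f_j:=f\one_{[2^{j-1},2^j)}$ for $j\ge1$, and split $f'$ in the same way. By \eqref{eq:std},
\[
\|b^*(f_j)\varphi\|\le C\,2^{j/5}\|f\|_*\|\varphi\|_1,\qquad \|b(f'_l)\varphi\|\le C\,2^{-3l/10}\|f'\|_*\|\varphi\|_1 .
\]
For $j\le l$ we write $\la\varphi,b(f_j)b(f'_l)\varphi\ra=\la b^*(f_j)\varphi,b(f'_l)\varphi\ra$. For $j>l$ we first commute the two annihilation operators, which exchanges the roles of $f$ and $f'$. Since $\sum_{0\le j\le l}2^{j/5-3l/10}<\infty$, the double sum converges absolutely and \eqref{eq:pair} follows. When $f$ and $f'$ are not square integrable, this sum is the definition of the form.

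The inequality in (i) is now proved, with a constant independent of $Q$. Choose $\epsilon_0\le1$ with $C\epsilon_0\le\frac12$. The KLMN theorem \cite[Theorem X.17]{RS} then gives the self-adjoint operator, and $\hh+1\ge\frac12(H_0(Q)+1)$.

The form $\hh$ is a polynomial of degree two in $(Q,F,w)$. So the same bounds, applied to differences, give (ii).

For (iii), abbreviate the two operators by $\hh$ and $\hh'$. By (ii),
\[
(1-C\delta)(\hh+1)\le\hh'+1\le(1+C\delta)(\hh+1).
\]
Hence the infima of the spectra converge. Taking inverses gives $\|(\hh'+1)^{-1}-(\hh+1)^{-1}\|\le C\delta$ for small $\delta$.\qed

\section{Derivation of Identity \eqref{eq:dressed}}\label{app:B}

Let $a$ and $w$ be bounded functions, supported in a compact set that avoids the origin. It is standard that $W(a)$ preserves $D(H_0)$ (cf.\ \cite{Nel}), and that conjugation with $W(a)$ acts by
\[
P^f\mapsto P^f+\Phi(ka)+\int ka^2,\qquad H^f\mapsto H^f+\Phi(|k|a)+\int|k|a^2,\qquad \Phi(w)\mapsto\Phi(w)+2\int wa .
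\]
Let $Q:=P-\int ka^2$. To normal order $\frac12(Q-P^f-\Phi(ka))^2$ we use
\[
(Q-P^f)\cdot b^*(ka)=b^*(ka)\cdot(Q-P^f)-b^*(k^2a),\qquad b(ka)\cdot b^*(ka)=b^*(ka)\cdot b(ka)+\int k^2a^2,
\]
and the adjoint of the first relation. This produces the extra terms $\frac12\Phi(k^2a)+\frac12\int k^2a^2$. Altogether,
\[
W(a)\big[H_0(P)+\Phi(w)\big]W(a)^*=\hh(Q,ka,w+\varepsilon a)+\int(\varepsilon a^2+2wa).
\]
Now take $w=v\one_{[\tau,\Lambda)}$ and $a=\vartheta_\Lambda+f$. The shell $[\kappa,\Lambda)$ contributes nothing to $\int ka^2$, by symmetry. On this shell $w+\varepsilon a=0$, and its contribution to the last integral is $\Sigma_\Lambda$. This gives \eqref{eq:dressed}.\qed

\end{document}
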